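\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}

\title{Binomial coefficients with divisors avoiding a long interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bui, Naprienko, Pratt and Zaharescu answered a question of Erd\H{o}s and Graham by finding binomial coefficients $\binom nk$ with no divisor in $(n/B,n]$, where $B\asymp\log k/\log\log k$ and $k\ll(\log\log n)^{1/2}$. We show that, for a positive proportion of $k$, one may take $B=k^\beta$ for any fixed $\beta<0.2098\ldots$, and that $k$ may be of size $\log\log n/\log\log\log n$. A power of $k$ is the correct order: the exponent can never exceed $1/2$, and for almost all $k$ it cannot exceed $1/e$. The proofs use a new solution of the underlying covering problem and an estimate for trilinear forms in Kloosterman fractions.
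\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and main results}

The binomial coefficient $\binom nk$ is the product of $n,n-1,\ldots,n-k+1$ divided by $k!$, and one may ask how much of these $k$ integers survives the division. It is well known that $n/\gcd(n,k)$ divides $\binom nk$, so there is always a divisor in $[n/k,n]$. Schinzel \cite{Sch} found that none of the $k$ integers need divide $\binom nk$. Erd\H{o}s and Graham \cite{EG} asked whether there must still be a divisor in $(cn,n]$, for an absolute constant $c>0$.

Bui, Naprienko, Pratt and Zaharescu \cite[Theorem 1.4]{BNPZ} recently showed that the answer is no. They found infinitely many $\binom nk$, with $k$ large and $k\ll(\log\log n)^{1/2}$, having no divisor in
\begin{equation}\label{eq:old}
\Big(n\cdot\frac{241\log\log k}{\log k},\,n\Big].
\end{equation}
This leaves a quantitative problem.

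\begin{question}\label{q:main}
If $k\le n/2$ and $\binom nk$ has no divisor in $(n/B,n]$, how large can $B$ be in terms of $k$?
\end{question}

The same question is raised in \cite{BNPZ} for the covering problem behind \eqref{eq:old}, with the suggestion that a power of $k$ might be attainable. We confirm this, with an explicit exponent.

Let $\omega$ be Buchstab's function, so that $\omega(v)=1/v$ on $[1,2]$ and $(v\omega(v))'=\omega(v-1)$ for $v>2$. Put
\[
\Theta(u)=\log u-\int_{u-1}^u\omega(v)\,dv .
\]
Since $\frac12\le\omega(v)<0.57$ for $v\ge2$, the function $\Theta$ increases on $[4,5]$, and $\Theta(4)<1<\Theta(u)$ for all $u\ge5$. Let $u_0\in(4,5)$ be the solution of $\Theta(u_0)=1$, and let $\beta_0=1/u_0$. The same bounds give $\frac15<\beta_0<0.23$. Numerically, $u_0=4.765\ldots$ and $\beta_0=0.2098\ldots$.

\begin{theorem}\label{thm:main}
Fix $0<\beta<\beta_0$. There is $\delta(\beta)>0$ such that, for all sufficiently large $K$, a proportion at least $\delta(\beta)$ of the integers $k\in(K/2,K]$ have the following property. Whenever $\log\log x\ge25k\log k$, there is an integer $n\in(x/2,x]$ such that $\binom nk$ has no divisor in
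\[
\Big(\frac{n}{k^{\beta}},\,n\Big].
\]
For small $\beta$ one may take $\delta(\beta)=1-O(1/\log(1/\beta))$.
\end{theorem}

Taking $\frac15<\beta<\beta_0$ and $K=\frac1{25}\log\log x/\log\log\log x$ gives the following.

\begin{corollary}\label{cor}
For every large $x$ there are $n\in(x/2,x]$ and $k\asymp\log\log n/\log\log\log n$ such that $\binom nk$ has no divisor in
\[
\Big(\frac n{(\log\log n)^{1/5}},\,n\Big].
\]
\end{corollary}

The corresponding result in \cite{BNPZ} has a quantity of order $\log\log\log n/\log\log\log\log n$ in place of $(\log\log n)^{1/5}$.

In view of the divisor $n/\gcd(n,k)$, one might hope to reach every exponent $\beta<1$. This is impossible.

\begin{theorem}\label{thm:upper}
\begin{enumerate}
\item For all $1\le k\le n$, the binomial coefficient $\binom nk$ has a divisor in $[(n-k+1)k^{-1/2},n]$.
\item Fix $\beta>1/e$. For all but $o(K)$ integers $k\in(K/2,K]$, and for every $n\ge k$, it has a divisor in $[(n-k+1)k^{-\beta},n]$.
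\end{enumerate}
\end{theorem}

Part (1) is elementary, and we make no claim of priority for it. The two theorems show that the largest $B$ in Question \ref{q:main} satisfies $\log B\asymp\log k$ outside a set of $k$ of arbitrarily small density, the implied constant depending on that density.

We do not determine the best exponent. We do prove that $\beta_0$ is the exact threshold for covering constructions which leave almost all small primes in their natural residue classes, as ours and that of \cite{BNPZ} do (Proposition \ref{prop:sharp}). Our range of $k$ also remains far below the range $k\ll\log n/\log\log n$ suggested in \cite{BNPZ} on the basis of prime tuple conjectures.

\subsection{Outline of the paper}

Section \ref{sec:notation} fixes notation. Section \ref{sec:outline} describes the arguments and their sources. Theorem \ref{thm:upper} is proved in Section \ref{sec:upper}. The proof of Theorem \ref{thm:main} has two independent parts. The covering problem is solved in Section \ref{sec:cover}. The divisor problem is reduced to four propositions in Section \ref{sec:key}, and these are proved in Sections \ref{sec:sieve} and \ref{sec:trilinear}. No result of \cite{BNPZ} is assumed.

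\section{Notation and conventions}\label{sec:notation}

We write $n\sim y$ for $y/2<n\le y$, and $e(u)=e^{2\pi iu}$. The symbol $\mathbf 1(\cdot)$ is an indicator function, $v_p$ is the $p$-adic valuation, and $k\bmod p$ is the least nonnegative residue. In a fraction, $\overline a$ is the inverse of $a$ modulo the denominator.

We write $m_{\le y}$ for the largest divisor of $m$ with no prime factor exceeding $y$, and $\nu_y(m)$ for the number of distinct primes $p>y$ dividing $m$. For a set of primes $\cS$, we let $w_\cS(m)$ be the largest divisor of $m$ with no prime factor in $\cS$.

Given $k$, a \emph{position} is an integer $1\le j\le k$, and its \emph{depth} is
\[
\dep(j)=\min(j,k+1-j).
\]
Given also $n$, we put $n_j=n-k+j$ and $F(n)=n_1\cdots n_k$.

In Sections \ref{sec:upper} and \ref{sec:cover}, $K\to\infty$, and implied constants may depend on the fixed exponents $\alpha$ and $\beta$. ``Almost all $k$'' means all but $o(K)$ integers $k\sim K$. From Section \ref{sec:key} onwards, implied constants are absolute.

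\section{Outline of the proofs}\label{sec:outline}

The division into two problems is taken from \cite{BNPZ}, where a similar strategy is also credited to Tao. One first finds a progression of $n$ on which $\binom nk=\prod_j(n_j/g_j)$ with every $g_j\ge B$. One then finds $n$ in the progression for which $\binom nk$ has no divisor just below $n$ except possibly the factors $n_j/g_j$.

\subsection{The covering problem}

If $n\equiv k$ modulo high powers of all primes up to $k$, then $g_j=j$, and only the positions $j<B$ are deficient. A deficient position $j$ can be given a prime factor of one of $k,k-1,\ldots,k-j+1$. This deprives the multiples of that prime, which are eventually repaired with primes close to $k$. Both ideas appear in \cite{BNPZ}, which builds on work of Schinzel and Erd\H{o}s \cite{Sch}.

In \cite{BNPZ}, position $j$ is served by $k-j+1$ itself, so about $B$ consecutive integers must all factor well. We pool their prime factors instead. An integer can spare $\Theta(1/\beta)$ large primes on average. When this exceeds $1$, the argument of Riesz's rising sun lemma gives many $k$ for which the supply never runs out. The damage done is much greater than in \cite{BNPZ}, and we repair it one scale of depth at a time.

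Theorem \ref{thm:upper} reflects the same mechanism: the $2h$ positions of depth at most $h$ must share the prime factors of only $h$ integers.

\subsection{The divisor problem}

As in \cite{BNPZ}, we sieve out small primes, switch to a complementary divisor when one factor is very large, discard $n$ having two prime factors of similar size, and apply Poisson summation. In \cite{BNPZ} the resulting exponential sums are treated by three methods, one of which saves only about $x^{2^{-k}}$.

We use a single estimate, which saves $x^{k^{-O(1)}}$. Its point is that one application of Cauchy's inequality, followed by a switch of divisors, creates a bilinear structure where none was present. The bilinear form is then bounded by Karatsuba's method \cite{Kar} with an average over the modulus, as in Irving \cite{Irv} and \cite[Section 9]{BNPZ}. Related sums for reducible polynomials of small degree are studied by Dartyge and Martin \cite{DM}.

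\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

For $n\ge k$, put $b_j=n_j/\gcd(n_j,\binom nk)$. Then $n_j/b_j$ divides $\binom nk$, so we want some $b_j$ to be small.

\begin{lemma}\label{lem:ends}
The integer $b_j$ divides $k(k-1)\cdots(k-\dep(j)+1)$. If $2h\le k$, a prime $p>2h$ divides at most one of the $2h$ integers $b_j$ with $\dep(j)\le h$.
\end{lemma}

\begin{proof}
The identity
\[
k\binom{k-1}{j-1}\binom nk=n_j\binom{n_j-1}{j-1}\binom n{k-j}
\]
shows that $b_j$ divides $k\binom{k-1}{j-1}=k\binom{k-1}{\dep(j)-1}$. This gives the first claim.

Suppose that $p$ divides $b_j$ and $b_{j'}$, where $j<j'$ both have depth at most $h$. Then $p\mid j'-j$, which forces $j\le h$ and $j'=k+1-i$ with $1\le i\le h$. Hence $k\bmod p=i+j-1\ge j$. But the first claim gives $k\bmod p<j$.
\end{proof}

\begin{lemma}\label{lem:MR}
Fix $C>0$ and a continuous function $\Phi$ on $[0,C]$. Let $\phi\ge0$ be an additive function, which may depend on $K$, with $\phi(m)\le C$ for $m\le K$. If $h\to\infty$ and $h\le K^{1/2}$, then for almost all $k$,
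\[
\frac1h\sum_{0\le s<h}\Phi(\phi(k-s))=\frac2K\sum_{m\sim K}\Phi(\phi(m))+o(1).
\]
\end{lemma}

\begin{proof}
Matom\"aki and Radziwi\l\l{} \cite[Theorem 1]{MR} proved that, uniformly for multiplicative $f:\mathbb N\to[-1,1]$, the mean of $f$ on $(k-h,k]$ is within $o(1)$ of its mean on $(K/2,K]$ for almost all $k$. Apply this to $f=e^{-r\phi}$ for $r=0,1,2,\ldots$, and approximate $\Phi(u)$ uniformly by polynomials in $e^{-u}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Lemma \ref{lem:ends}, both $b_1$ and $b_k$ divide $k$. Their greatest common divisor also divides $n_k-n_1=k-1$, so they are coprime. Thus $b_1b_k\mid k$, and (1) follows.

For (2) we may assume $1/e<\beta<1/2$. Since $\beta$ is arbitrary, it suffices to find $j$ with $b_j\le K^\beta$. Let $h=\lfloor\log\log K\rfloor$ and
\[
\phi(m)=\sum_{p\mid m}\max\Big(\frac{\log p}{\log K}-\beta,\,0\Big).
\]
By Mertens's theorem, the mean of $\phi$ over $m\sim K$ tends to
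\[
\int_\beta^1\frac{u-\beta}u\,du=1-\beta-\beta\log(1/\beta).
\]
By Lemma \ref{lem:MR}, the same holds on $(k-h,k]$ for almost all $k$.

Let $S=(k(k-1)\cdots(k-h+1))_{\le2h}$. The mean of $\log S$ over $k\sim K$ is $O(h\log h)$, so $S=K^{o(1)}$ for almost all $k$.

Take $k$ with both properties, and suppose that $b_j>K^\beta$ whenever $\dep(j)\le h$. For each such $j$, the primes $p>2h$ contribute at least $K^{\beta-o(1)}$ to $b_j$. Hence
\[
\beta-o(1)\le\sum_{p>2h}\min\Big(\frac{v_p(b_j)\log p}{\log K},\,\beta\Big).
\]
Summing over $j$ and using both parts of Lemma \ref{lem:ends}, we obtain
\begin{align*}
2h(\beta-o(1))&\le\sum_{0\le s<h}\sum_p\min\Big(\frac{v_p(k-s)\log p}{\log K},\,\beta\Big)\\
&\le\sum_{0\le s<h}(1-\phi(k-s))=h\big(\beta+\beta\log(1/\beta)+o(1)\big).
\end{align*}
This is false for large $K$, because $\log(1/\beta)<1$.
\end{proof}

\section{The covering problem}\label{sec:cover}

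\subsection{Reduction to Propositions \ref{prop:good} and \ref{prop:extend}}

Apart from the treatment of prime powers, the following is \cite[Definition 5.3]{BNPZ}.

\begin{definition}
A \emph{cover} for $k$ is a choice, for each prime $p\le k$, of an integer $t_p$ with $0\le t_p<p-(k\bmod p)$. It has \emph{weight} $B$ if
\[
g_j:=\prod_{p\le k}p^{v_p(j+t_p)}\ge B\qquad(1\le j\le k).
\]
A prime $p$ is \emph{moved} if $t_p\ne0$.
\end{definition}

\begin{lemma}\label{lem:AP}
Given a cover for $k$, there is a residue class $\gamma\pmod M$ with the following properties. The modulus $M=e^{O(k)}$ is composed of primes $p\le2k$. For every $n>k$ with $n\equiv\gamma\pmod M$, we have $n_j=g_jm_j$, where $m_j$ has no prime factor $p\le2k$, and
\[
\binom nk=m_1\cdots m_k,\qquad g_1\cdots g_k=k!.
\]
\end{lemma}

\begin{proof}
Put $t_p=0$ for $k<p\le2k$, and let $p^{e_p}$ be the least power of $p$ exceeding $k$. Set $M=\prod_{p\le2k}p^{e_p}$, and require $\gamma\equiv k+t_p\pmod{p^{e_p}}$ for each $p\le 2k$.

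Adding $t_p$ to $k$ in base $p$ causes no carry. Therefore $k+t_p<p^{e_p}$, and $p\nmid\binom nk$ by Lucas's theorem. Also $n_j\equiv j+t_p\pmod{p^{e_p}}$ and $0<j+t_p<p^{e_p}$, so $v_p(n_j)=v_p(j+t_p)$. The claims follow.
\end{proof}

\begin{theorem}\label{thm:cover}
Fix $0<\beta<\beta_0$. For large $K$, a proportion at least $\delta(\beta)>0$ of the integers $k\sim K$ have a cover of weight $K^\beta$ that moves no prime $p\le K^\beta$. For small $\beta$ one may take $\delta(\beta)=1-O(1/\log(1/\beta))$.
\end{theorem}

In particular, the least $k$ with a cover of weight $B$ is at most $B^{u_0+o(1)}$. The bound in \cite{BNPZ} is $B^{O(B)}$.

Fix $0<\beta<\alpha<0.23$, and put
\[
B=K^\beta,\qquad y=K^\alpha,\qquad \xi(m)=\nu_y(m)-\mathbf 1(m_{\le y}<B).
\]
For $B\le m\le K$ we have $0\le\xi(m)\le1/\alpha$. Moreover, we can delete $\xi(m)$ distinct primes exceeding $y$ from $m$, together with their powers, and leave a number that is at least $B$. Indeed, we delete all of them if $m_{\le y}\ge B$, and all but one otherwise. Call $k$ \emph{good} if
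\begin{equation}\label{eq:good}
\sum_{0\le s<j}\xi(k-s)\ge j\qquad\text{for all integers }1\le j\le B.
\end{equation}

Theorem \ref{thm:cover} is an immediate consequence of the next two propositions.

\begin{proposition}\label{prop:good}
If $\beta<\beta_0$, then $\alpha$ can be chosen so that a positive proportion of $k\sim K$ are good. For small $\beta$, the proportion can be made $1-O(1/\log(1/\beta))$.
\end{proposition}

\begin{proposition}\label{prop:extend}
All but $o(K)$ of the good $k\sim K$ have a cover of weight $B$ that moves no prime $p\le B$.
\end{proposition}

\subsection{Tools, and the proof of Proposition \ref{prop:good}}

\begin{lemma}\label{lem:mean}
Fix $0<\beta\le\alpha\le\frac14$, and let $y=K^\alpha$. Over $m\sim K$, the mean of $\nu_y(m)$ tends to $\log(1/\alpha)$, and the proportion of $m$ with $m_{\le y}<K^\beta$ tends to $\int_{(1-\beta)/\alpha}^{1/\alpha}\omega(v)\,dv$.
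\end{lemma}

\begin{proof}
The first claim follows from Mertens's theorem. For the second, we use Buchstab's asymptotic formula \cite[Chapter III.6]{Ten}: when $u\ge2$ is bounded, there are $(\omega(u)+o(1))y^u/\log y$ integers up to $y^u$ with no prime factor $p\le y$. Summing over the value $r$ of $m_{\le y}$, we find that the proportion is
\[
\sum_{r<K^\beta}\frac{\omega(\log(K/r)/\log y)+o(1)}{r\log y}.
\]
This tends to the stated integral.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
Let $R\ge2$ be fixed, and put $\xi_R=\min(\xi,R)$. Working downwards from $\lfloor K\rfloor$, we divide the integers into blocks. If the current integer $k$ is good, it forms a block by itself. Otherwise we take a block $\{k,\ldots,k-j+1\}$ for which \eqref{eq:good} fails, and the sum of $\xi_R-1$ over this block is negative. We stop when the current integer is at most $K/2$. The last block contains at most $B$ integers that are not in $(K/2,K]$, so
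\begin{equation}\label{eq:sun}
\sum_{m\sim K}(\xi_R(m)-1)\le(R-1)\,\#\{k\sim K:k\text{ good}\}+B.
\end{equation}

Take $R=1/\alpha$, so that $\xi_R=\xi$. By Lemma \ref{lem:mean}, the limiting mean of $\xi$ tends to $\Theta(1/\beta)>1$ as $\alpha$ decreases to $\beta$. Choosing $\alpha$ close to $\beta$ proves the first claim.

For small $\beta$, take $\alpha=2\beta$ and $R=2$. Then $\xi_2(m)-1\ge1-2\cdot\mathbf 1(\nu_y(m)\le2)$. The number of prime factors of $m\sim K$ in $(y,K^{1/3}]$ has mean and variance $\log(1/(3\alpha))+o(1)$. By Chebyshev's inequality, $\nu_y(m)\le2$ for a proportion $O(1/\log(1/\beta))$ of $m$. Now apply \eqref{eq:sun}.
\end{proof}

For the proof of Proposition \ref{prop:extend}, set
\begin{gather*}
\kappa=\min(\alpha-\beta,\tfrac1{200}),\qquad P=K^{0.24},\qquad P'=K^{0.49},\\
T=PK^{-\kappa/2},\qquad H_i=K^{0.48+i\kappa/2}.
\end{gather*}
Let $I$ be the largest integer with $H_I<K$. It does not depend on $K$. Note that $B\le yK^{-\kappa}$ and $y<T/2$.

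\begin{lemma}\label{lem:supply}
Almost all $k$ have the following properties.
\begin{enumerate}
\item[(a)] There are $\gg T/\log K$ primes $q\sim P$ with $T/2\le k\bmod q<T$.
\item[(b)] For each $H=2^ry\le H_0$, $r=0,1,2,\ldots$, there are $\gg H/\log K$ primes $q\sim P'$ with $H/2\le k\bmod q<H$.
\item[(c)] No $k-s$ with $0\le s\le H_0$ is divisible by the square of a prime $q\sim P'$.
\item[(d)] For $0\le i\le I$, the set $\cP_i$ of primes in $(k-H_i,k]$ has $\gg H_i/\log K$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(Q,H)$ be $(P,T)$ or one of the pairs $(P',H)$ in (b). Let $Z(k)$ count the primes $q\sim Q$ with $H/2\le k\bmod q<H$, and let $h$ be the number of integers in $[H/2,H)$. For a random $k\sim K$, a given prime $q$ is counted with probability $h/q+O(h/K)$. Two distinct primes $q,q'$ are both counted with probability $h^2/(qq')+O(h^2/K)$.

Put $\mu=h\sum_{q\sim Q}1/q\asymp H/\log K$. Then the mean of $(Z-\mu)^2$ is $O(\mu+\mu^2Q^2/K)$. So $Z\ge\mu/2$ outside a set of proportion $O(y^{-1}\log K+K^{-0.02})$. There are $O(\log K)$ pairs $(Q,H)$, and (a) and (b) follow.

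Property (c) fails for $\ll H_0\sum_{q\sim P'}K/q^2\ll K^{0.99}$ values of $k$.

Property (d) follows from the prime number theorem in almost all short intervals: for fixed $\frac16<\theta<1$, the interval $(k-K^\theta,k]$ contains $(1+o(1))K^\theta/\log K$ primes for almost all $k$. This is a consequence of Huxley's density theorem \cite{Hux}; see also \cite{Zac}.
\end{proof}

\subsection{The proof of Proposition \ref{prop:extend}}

We can choose $t_q$ with $q\mid j+t_q$ exactly when $j$ is not congruent modulo $q$ to any of $1,\ldots,k\bmod q$. In that case we say that $q$ can be \emph{sent to} $j$. Once sent, $q$ divides $g_{j'}$ for every position $j'\equiv j\pmod q$. By considering $j=\dep(j)$ and $j=k+1-\dep(j)$ separately, we see that
\begin{equation}\label{eq:send}
k\bmod q<\dep(j)\le q\quad\Longrightarrow\quad q\text{ can be sent to }j.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:extend}]
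Let $k$ be good and satisfy Lemma \ref{lem:supply}. We choose four disjoint sets $\cS_1,\ldots,\cS_4$ of primes exceeding $y$, and put $t_p=0$ for every other prime.

\emph{Step 1: the positions $j\le B$.} For $0\le s\le B-1$, list $\xi(k-s)$ primes exceeding $y$ that can be deleted from $k-s$ as described above. These primes are distinct, since $y>B$. Order them by $s$. By \eqref{eq:good}, for $j\le B$ the $j$th prime $q$ satisfies $k\bmod q<j$, and we send it to $j$.

Let $\cS_1$ be the set of primes so used. Then $|\cS_1|\le B$, and every element of $\cS_1$ is at most $k/B$. A prime of $\cS_1$ that divides $k-s$ with $0\le s<y$ must have been listed for this $s$. Therefore
\begin{equation}\label{eq:step1}
w_{\cS_1}(k-s)\ge B\qquad(0\le s<y).
\end{equation}

\emph{Step 2: a reserve of primes.} Let $\cS_2$ consist of $\lfloor PK^{-\kappa}\rfloor$ of the primes in (a). None lies in $\cS_1$, since $T/2>B$. Their residue classes are chosen in Step 4. With $\cS'=\cS_1\cup\cS_2$ we have
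\begin{equation}\label{eq:Sprime}
|\cS'|\ll PK^{-\kappa},\qquad\sum_{q\in\cS'}\frac1q\ll K^{-\kappa}.
\end{equation}
We claim that, for $H\ge y$,
\begin{equation}\label{eq:touched}
\#\{j:\dep(j)\le H,\ q\mid j\text{ for some }q\in\cS'\}\ll HK^{-\kappa/2}.
\end{equation}
Apart from $k-(k\bmod q)$, each $q$ has at most $2H/q$ multiples of depth at most $H$. The excepted multiples number at most $B\le HK^{-\kappa}$ for $q\in\cS_1$. For $q\in\cS_2$ they occur only when $H>T/2$, and they number at most $TK^{-\kappa/2}$. This proves the claim.

\emph{Step 3: the positions of depth at most $H_0$.} Let
\[
\cU_1=\{j>B:\dep(j)\le H_0,\ w_{\cS'}(j)<B\}.
\]
Every $j\in\cU_1$ has a prime factor in $\cS'$, so $j>y$. No prime of $\cS_2$ divides $k-s$ for $0\le s<y$. Together with \eqref{eq:step1}, this shows that every $j\in\cU_1$ has depth greater than $y$.

Let $H=2^ry\le H_0$. By \eqref{eq:touched}, there are $O(HK^{-\kappa/2})$ elements of $\cU_1$ with depth in $(H,2H]$. An integer up to $K$ has at most two prime factors $q\sim P'$. So (b) and \eqref{eq:touched} give $\gg H/\log K$ integers $s\in[H/2,H)$ for which $k-s$ has a prime factor $q\sim P'$ and no prime factor in $\cS'$. Give each of these elements of $\cU_1$ its own $s$, and send one corresponding prime $q$ to it, as \eqref{eq:send} allows. The primes used are distinct, because $s=k\bmod q$.

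Let $\cS_3$ be the set of primes used for all $H$, and let $\cS=\cS'\cup\cS_3$. Then $|\cS_3|\le2H_0$. For $q\in\cS_3$, the only multiple of $q$ that can have depth at most $H_0$ is the corresponding $k-s$. It has no other prime factor in $\cS$, so (c) gives
\begin{equation}\label{eq:donor}
w_\cS(k-s)=(k-s)/q\ge B.
\end{equation}
Consequently, if $\dep(j)\le H_0$ and $w_\cS(j)<B$, then $j\le B$ or $j\in\cU_1$.

\emph{Step 4: the remaining positions.} Let $\cU_2=\{j:\dep(j)>H_0,\ w_\cS(j)<B\}$. We claim that, for $H\ge H_0$,
\begin{equation}\label{eq:U2}
\#\{j\in\cU_2:\dep(j)\le H\}\ll HK^{-2\kappa}.
\end{equation}
Each such $j$ is of one of three kinds.
\begin{itemize}
\item It is a multiple of some $q\in\cS_3$. By \eqref{eq:donor} it is not $k-(k\bmod q)$. There are at most $2H\sum_{q\in\cS_3}1/q\ll HK^{-0.01}$ such $j$.
\item It equals $rq$ with $r<B$ and $q\in\cS'$. There are at most $B|\cS'|\ll H_0K^{-0.01}$ such $j$.
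\item It is a multiple of $qq'$, where $q,q'\in\cS'$ may be equal. By \eqref{eq:Sprime}, the number of such $j$ is at most
\[
\sum_{q,q'\in\cS'}\Big(\frac{2H}{qq'}+1\Big)\ll(H+P^2)K^{-2\kappa}.
\]
\end{itemize}
Since $P^2=H_0$ and $2\kappa\le0.01$, we obtain \eqref{eq:U2}.

Split $\cS_2$ into $I+1$ parts of size $\gg PK^{-\kappa}$, indexed by $0\le i\le I$. We send the primes $q$ of the $i$th part, one at a time, to elements of $\cP_i$. Call an element of $\cP_i$ \emph{spare} once it lies in the residue class of one of these primes.

Fewer than $T$ classes modulo $q$ are forbidden, and they contain at most
\[
T(H_i/q+1)\ll H_iK^{-\kappa/2}
\]
elements of $\cP_i$. This is $o(|\cP_i|)$ by (d). So, while fewer than half the elements of $\cP_i$ are spare, we can send $q$ to a class containing at least $|\cP_i|/(3P)$ elements that are not yet spare. At the end, $\cP_i$ contains $\gg H_iK^{-\kappa}/\log K$ spare primes. They exceed $k/2$, and so do not lie in $\cS$.

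Now run through $\cU_2$ in order of increasing depth. Suppose that $H_i<\dep(j)\le H_{i+1}$. By \eqref{eq:U2}, only $O(H_iK^{-3\kappa/2})$ positions precede $j$, so some spare prime $p\in\cP_i$ is still unused. We have $k\bmod p=k-p<H_i<\dep(j)\le p$, and we send $p$ to $j$. Let $\cS_4$ be the set of spare primes so used.

\emph{Conclusion.} If $j\le B$, or $j\in\cU_1\cup\cU_2$, or $j\in\cS_4$, then $g_j$ is divisible by a prime exceeding $y$. Any other position $j$ has no prime factor in $\cS_4$, since those primes exceed $k/2$. For such $j$ we have $g_j\ge w_\cS(j)\ge B$.
\end{proof}

\subsection{The exponent $\beta_0$}

The next result is not needed for Theorem \ref{thm:main}. It shows that a larger exponent would require moving a substantial set of small primes.

\begin{proposition}\label{prop:sharp}
Fix $\beta>\beta_0$. There is $\sigma>0$ such that, for almost all $k$, the moved primes $p\le K^\beta$ in any cover of weight $K^\beta$ satisfy $\sum1/p\ge\sigma$.
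\end{proposition}

\begin{proof}
We may assume $\beta<1/4$. Put $B=K^\beta$ and $h=\lfloor B/4\rfloor$, and suppose that a cover of weight $B$ has $\sum1/p<\sigma$. A prime $p\le B$ divides $g_j$ for at most $2(h/p+1)\le12h/p$ positions of depth at most $h$. Discard these positions for each moved $p\le B$. At most $12\sigma h$ are lost.

For each remaining $j$, the integer $(g_j)_{\le B}$ divides $j_{\le B}$. So $g_j$ has a prime factor exceeding $B$ if $j\le h$, and also if $j=k-s$ with $(k-s)_{\le B}<B$. For $n$ as in Lemma \ref{lem:AP} we have $g_j=b_j$. By Lemma \ref{lem:ends}, these primes are therefore distinct and divide $k(k-1)\cdots(k-h+1)$. Hence
\[
\frac1h\sum_{0\le s<h}\Big(\nu_B(k-s)-\mathbf 1\big((k-s)_{\le B}<B\big)\Big)\ge1-12\sigma .
\]
Apply Lemma \ref{lem:MR} to $\phi=\nu_B$ with $\Phi(u)=u$. Apply it also to $\phi(m)=\log m_{\le B}/\log K$, with $\Phi$ lying between the indicators of $[0,\beta')$ and $[0,\beta)$, where $\beta'$ is slightly less than $\beta$. By Lemma \ref{lem:mean}, the left side above is at most $\Theta(1/\beta)+o(1)$ for almost all $k$. Since $\Theta(1/\beta)<1$, this is a contradiction when $\sigma$ is small.
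\end{proof}

\section{Key propositions for the divisor problem}\label{sec:key}

From now on, $k$ is sufficiently large and $\log x\ge k^{25k}$. We fix a cover for $k$, and take $\gamma$, $M$ and $m_j$ from Lemma \ref{lem:AP}. Put
\[
\eta=k^{-4},\qquad z=x^{k^{-10}},\qquad V=\prod_{2k<p<z}\Big(1-\frac kp\Big),\qquad X=\frac{xV}M .
\]
Let $\cR$ be the set of squarefree positive integers with no prime factor less than $z$. Let $\cN$ be the set of $n\sim x$ such that $n\equiv\gamma\pmod M$ and $F(n)$ has no prime factor in $(2k,z)$.

The letter $L$ denotes a quantity bounded by $\exp((\log\log x)^{O(1)})$, not always the same one. Since $k\le\log\log x$, examples are $M$, $1/V$, $(\log x)^{O(k)}$ and $\exp(k^{O(1)})$. For every fixed $c>0$ we have $L\le x^{k^{-c}}$ once $k$ is large.

\begin{proposition}\label{prop:N}
We have $|\cN|\gg X$.
\end{proposition}

Call $n\in\cN$ \emph{regular} if $F(n)$ has none of the following:
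\begin{enumerate}
\item[(R1)] a divisor $p^2$, where $p\ge z$ is prime;
\item[(R2)] a prime factor in $[x^{1/2-5\eta},x^{1/2+\eta}]$;
\item[(R3)] prime factors $p,q$ with $x^{1/(3k)}\le p<q\le px^\eta$ and $q<x^{1/2-5\eta}$.
\end{enumerate}

\begin{proposition}\label{prop:regular}
All but $O(X/k)$ elements of $\cN$ are regular.
\end{proposition}

\begin{proposition}\label{prop:switch}
There are $O(X/k)$ integers $n\in\cN$ for which there exist $i,c,c'$ with
\[
cc'\in\cR,\quad c\mid F(n),\quad c'\mid n_i,\quad c'>1,\quad c\le x^{1/2-\eta},\quad\frac c{2\cdot k!}\le c'\le kc.
\]
\end{proposition}

\begin{proposition}\label{prop:abc}
There are $O(X/k)$ integers $n\in\cN$ for which there exist $i,a,b,c$ with $abc\in\cR$ and
\[
a\mid n_i,\quad bc\mid F(n)/n_i,\quad\frac x{2k}<abc\le x,\quad x^\eta\le b\le ax^{-\eta},\quad c\ge x^\eta.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:N}--\ref{prop:abc}]
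By Theorem \ref{thm:cover}, we may suppose that $k\sim K$ and that the cover has weight $K^\beta\ge k^\beta$. Choose a regular $n\in\cN$ that is not counted in Proposition \ref{prop:switch} or Proposition \ref{prop:abc}. Every $m_j$ is at most $nk^{-\beta}$. It therefore suffices to show that any divisor $d$ of $\binom nk$ with $n/k<d\le n$ is one of the $m_j$.

The $m_j$ are pairwise coprime, and their product lies in $\cR$. Write $d=d_1\cdots d_k$ with $d_j\mid m_j$, and let $a=d_i$ be the largest factor.

Suppose first that $a>x^{1/2+\eta}$. Put $c=d/a$ and $c'=m_i/a$. Then $c\le x^{1/2-\eta}$, and $c'/c=m_i/d$ lies between $1/(2\cdot k!)$ and $k$. Since $n$ is not counted in Proposition \ref{prop:switch}, we have $c'=1$. Then $c\le2\cdot k!<z$, so $c=1$ and $d=m_i$.

Now suppose that $a\le x^{1/2+\eta}$. We have $a\ge d^{1/k}\ge x^{1/(2k)}$ and $d/a\ge x^{1/2-2\eta}$. Each prime factor of $d/a$ is at most $a$, and so is less than $x^{1/2-5\eta}$ by (R2). By (R3), at most one of them exceeds $ax^{-\eta}$. Removing that prime, if there is one, leaves a divisor $d'\ge x^{3\eta}$ of $d/a$ whose prime factors are all at most $ax^{-\eta}$.

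If $d'$ has a prime factor that is at least $x^\eta$, let $b$ be such a prime. Otherwise $d'$ has a divisor $b\in[x^\eta,x^{2\eta}]$. In both cases $x^\eta\le b\le ax^{-\eta}$ and $b<x^{1/2-5\eta}$, so $c=d/(ab)\ge x^{3\eta}$. Thus $n$ is counted in Proposition \ref{prop:abc}, a contradiction.
\end{proof}

\section{Sieve methods, and the proofs of the key propositions}\label{sec:sieve}

For squarefree $d$ with no prime factor $p\le2k$, let $\varrho(d)=\prod_{p\mid d}k$. This is the number of roots of $F$ modulo $d$. Mertens's theorem and the standard upper bound sieve give
\begin{equation}\label{eq:rough}
\sum_{\substack{c\le2x\\c\in\cR}}\frac{\varrho(c)}c\ll k^{10k},\qquad\sum_{\substack{a\sim Y\\a\in\cR}}\frac1a\ll\frac1{\log z}=\frac{k^{10}}{\log x}\quad(Y\ge z).
\end{equation}

Put $\Pi=\prod_{2k<p<z}p$ and $G=z^{20k}=x^{20k^{-9}}$. For $2\le w<z$,
\[
\prod_{\substack{w\le p<z\\p>2k}}\Big(1-\frac kp\Big)^{-1}\le K_0\Big(\frac{\log z}{\log w}\Big)^k,\qquad K_0=e^{O(k/\log k)}.
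\]
The fundamental lemma \cite[Lemma 6.8]{FI}, in dimension $k$ and with $s=20k$, therefore gives weights $|\lambda_g^\pm|\le1$, supported on $g\mid\Pi$ with $g\le G$, such that for every integer $m$
\[
\sum_{g\mid m}\lambda_g^-\le\mathbf 1(\gcd(m,\Pi)=1)\le\sum_{g\mid m}\lambda_g^+,
\]
and
\begin{equation}\label{eq:FL}
\sum_g\lambda_g^\pm\frac{\varrho(g)}g=\big(1+O(e^{9k-s}K_0^{10})\big)V=\big(1+O(e^{-k})\big)V.
\end{equation}

\begin{lemma}\label{lem:count}
If $d\in\cR$ and $d\le x^{1-\eta}$, then every residue class modulo $d$ contains $\asymp X/d$ elements of $\cN$.
\end{lemma}

\begin{proof}
Insert the weights $\lambda^\pm_g$. The moduli $M$, $g$ and $d$ are pairwise coprime, so \eqref{eq:FL} gives the main term $(1+O(e^{-k}))X/(2d)$. The error is $\ll\sum_{g\le G,\,g\mid\Pi}\varrho(g)\le G^2$. This is negligible, since $X/d\ge x^\eta/L$.
\end{proof}

Proposition \ref{prop:N} is the case $d=1$.

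\begin{proof}[Proof of Proposition \ref{prop:regular}]
In case (R1), $p^2$ divides a single $n_j$. The number of such $n$ is at most $k\sum_{p\ge z}x/p^2\ll kx/z\ll X/k$. By Lemma \ref{lem:count} and Mertens's theorem, (R2) occurs for $O(k\eta X)$ elements of $\cN$. In the same way, the number for which (R3) occurs is
\[
\ll k^2X\sum_{p\ge x^{1/(3k)}}\frac1p\sum_{p<q\le px^\eta}\frac1q\ll k^2X\sum_{p\ge x^{1/(3k)}}\frac{\eta\log x}{p\log p}\ll k^3\eta X=\frac Xk.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:switch}]
We have $cc'\le kx^{1-2\eta}\le x^{1-\eta}$, so Lemma \ref{lem:count} applies with $d=cc'$. Given $c$, the integer $c'\ge z$ lies in $O(k\log k)$ dyadic ranges. By \eqref{eq:rough}, the count is
\[
\ll kX\sum_c\frac{\varrho(c)}c\sum_{c'}\frac1{c'}\ll\frac{k^{10k+13}}{\log x}X\ll\frac Xk.\qedhere
\]
\end{proof}

In Proposition \ref{prop:abc} the modulus is too large for Lemma \ref{lem:count}. We use the following estimate, which is proved in Section \ref{sec:trilinear}.

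\begin{proposition}\label{prop:tri}
Let $A,U,C\le2x$ satisfy $C\ge x^\eta$ and $x^\eta\le U\le2Ax^{-\eta}$. Let $W,h$ be integers with $1\le W\le x^{\eta/2}$ and $1\le|h|\le x$. For each $c\in\cR$, let $f_c$ be an integer coprime to $c$. If $|\zeta_a|\le1$ and $\zeta_a$ is supported on $\cR$, then
\[
\sum_{\substack{c\sim C\\c\in\cR}}\sum_{b\sim U}\ \max_{f\equiv f_c\,(cW)}\Bigg|\sum_{\substack{a\sim A\\(a,bcW)=1}}\zeta_a\,e\Big(\frac{hf\overline a}{bcW}\Big)\Bigg|\ll LAUCx^{-\eta^2/16}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:abc} assuming Proposition \ref{prop:tri}]
Fix a smooth function $0\le\psi\le1$, supported in $[\frac14,2]$ and equal to $1$ on $[\frac13,1]$. Let $\widehat\psi(v)=\int\psi(u)e(-uv)\,du$.

Split the variables into ranges $a\sim A$, $b\sim U$, $c\sim C$, where $A,U,C$ are powers of $2$. These satisfy the hypotheses of Proposition \ref{prop:tri}, and $x/(2k)<AUC\le8x$. There are at most $L$ choices of $(i,A,U,C)$, and $O(\log k)$ choices of $A$ for given $U$ and $C$. We retain the condition $abc\in\cR$ and drop the remaining size conditions.

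Put $N=n_i$, and bound the indicator function of $\cN$ by
\[
\psi(N/x)\,\mathbf 1(n\equiv\gamma\ (M))\sum_{g\mid F(n)}\lambda_g^+ .
\]
The conditions on $N$ are now as follows.
\begin{itemize}
\item $N\equiv0\pmod a$.
\item $N$ lies in one of at most $\varrho(b)\le L$ classes modulo $b$, and in one of at most $\varrho(c)\le L$ classes modulo $c$. The latter are coprime to $c$, because $N\equiv i-j\pmod p$ with $j\ne i$ for each $p\mid c$.
\item $N$ lies in one of $\varrho(g)$ classes modulo $W=Mg$.
\end{itemize}
A choice of classes modulo $b$, $c$ and $W$ gives a class $f$ modulo $bcW$ that does not depend on $a$. With $q=abcW$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{\substack{N\equiv0\,(a)\\N\equiv f\,(bcW)}}\psi\Big(\frac Nx\Big)=\frac xq\sum_{h\in\mathbb Z}\widehat\psi\Big(\frac{hx}q\Big)e\Big(\frac{hf\overline a}{bcW}\Big).
\end{equation}

By \eqref{eq:FL} and \eqref{eq:rough}, the terms with $h=0$ contribute in total
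\[
\ll kX\sum_{b,c}\frac{\varrho(b)\varrho(c)}{bc}\cdot\frac{\log k}{\log z}\ll\frac{k^{20k+12}}{\log x}X\ll\frac Xk .
\]

We have $q\le8xMG$ and $\widehat\psi(v)\ll|v|^{-3}$, so $\sum_{|h|>G^2}|\widehat\psi(hx/q)|\ll M^3/G$. The sum of $x/q$ over all other variables and classes is at most $Lx$. Hence the terms with $|h|>G^2$ contribute $O(Lx/G)=O(X/k)$.

For $1\le|h|\le G^2$, we separate $a$ from $b$ and $c$ by writing
\[
\frac xq\widehat\psi\Big(\frac{hx}q\Big)=\frac x{bcW}\int_{1/(4A)}^{4/A}\psi(au)\,e\Big(-\frac{hxu}{bcW}\Big)\,du .
\]
The factor in front, multiplied by the length of the interval, is $\ll x/(AUC)\ll k$. Fix $u$, $h$, $g$ and the class modulo $W$, and take absolute values outside the sum over $a$. At the cost of a factor $L$, keep for each $c$ only the class modulo $c$ that contributes most. This fixes $f$ modulo $cW$. The classes modulo $b$ cost another factor $L$.

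Proposition \ref{prop:tri} now applies with $\zeta_a=\psi(au)\mathbf 1(a\in\cR)$, since $W\le MG\le x^{\eta/2}$. There are $O(G^4)$ choices of $h$, $g$ and the class modulo $W$. The total contribution is
\[
\ll LG^4x^{1-\eta^2/16}=Lx^{1+80k^{-9}-k^{-8}/16}\ll X/k.\qedhere
\]
\end{proof}

\section{Trilinear forms in Kloosterman fractions}\label{sec:trilinear}

Put $\ell=2/\eta=2k^4$. A nonzero integer of size $x^{O(\ell)}$ has $O(\ell k^{10})$ prime factors $p\ge z$. It therefore has at most $L$ divisors in $\cR$.

The first lemma is a form of \cite[Lemma 2.2]{Irv} for sparse sets.

\begin{lemma}\label{lem:energy}
Let $\cA\subseteq\cR\cap[1,2x]$. The equation
\[
\frac1{a_1}+\cdots+\frac1{a_\ell}=\frac1{a_{\ell+1}}+\cdots+\frac1{a_{2\ell}}
\]
has at most $L|\cA|^\ell$ solutions with all $a_j\in\cA$.
\end{lemma}

\begin{proof}
In a solution, every prime dividing one $a_j$ divides another. List the prime factors of each $a_j$ in increasing order. Define the \emph{pattern} of the solution to consist of the lengths of these lists and the equalities among their entries. Each list has at most $k^{10}+1$ entries, so there are at most $L$ patterns.

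Fix a pattern, and introduce one variable for each distinct prime. Let $\chi_j$ be the function of the variables in the $j$th list that indicates whether they are increasing primes with product in $\cA$. Then $\|\chi_j\|_2^2\le|\cA|$. Each variable occurs in at least two of the $\chi_j$, and this implies
\[
\sum\prod_{j=1}^{2\ell}\chi_j\le\prod_{j=1}^{2\ell}\|\chi_j\|_2\le|\cA|^\ell .
\]
To prove the first inequality, a case of Finner's \cite{Fin}, sum over one variable at a time. By Cauchy's inequality and $\|\cdot\|_\infty\le\|\cdot\|_2$, each factor involving that variable may be replaced by its $\ell^2$ norm in that variable.
\end{proof}

\begin{lemma}\label{lem:bilinear}
Let $C$, $W$ and $f_c$ be as in Proposition \ref{prop:tri}, and let $h$ be an integer with $1\le|h|\le x^2$. Let $\cA\subseteq\cR\cap[1,2x]$ have at most $N$ elements, where $N\ge x^\eta$. For $|\zeta_a|,|\zeta'_a|\le1$, put
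\[
S_c=\sum_{\substack{a,a'\in\cA\\(aa',cW)=1}}\zeta_a\zeta'_{a'}\,e\Big(\frac{hf_c\overline{aa'}}{cW}\Big).
\]
Then $\sum_{c\sim C,\,c\in\cR}|S_c|\ll LCN^2x^{-\eta^2/8}$.
\end{lemma}

\begin{proof}
Fix $c$, and let all variables run over elements of $\cA$ coprime to $cW$. H\"older's inequality gives
\[
|S_c|^\ell\le N^{\ell-1}\sum_{w\,(cW)}\mu(w)\sum_a\varepsilon_a\,e\Big(\frac{hf_cw\overline a}{cW}\Big)
\]
for suitable $|\varepsilon_a|=1$. Here $\mu(w)$ is the sum of $\zeta'_{a_1}\cdots\zeta'_{a_\ell}$ over the solutions of $\overline{a_1}+\cdots+\overline{a_\ell}\equiv w\pmod{cW}$. By Cauchy's inequality and orthogonality,
\[
|S_c|^{2\ell}\le N^{2\ell-2}\,cW\,J_cJ_c',
\]
where $J'_c$ counts the pairs in $\cA^2$ with $c\mid h(a_1-a_2)$, and $J_c$ counts the $2\ell$-tuples for which $c$ divides
\[
\Delta=a_1\cdots a_{2\ell}\Big(\sum_{j\le\ell}\frac1{a_j}-\sum_{j>\ell}\frac1{a_j}\Big).
\]
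In defining $J_c'$ we have used that $f_c$ is coprime to $c$.

Now sum over $c$. The tuples with $\Delta=0$ are counted by Lemma \ref{lem:energy}, and any other tuple is counted for at most $L$ values of $c$. Since $N^\ell\ge x^2\ge C$,
\[
\sum_cJ_c\le L(CN^\ell+N^{2\ell})\ll LN^{2\ell}.
\]
Similarly, $\sum_cJ'_c\le CN+LN^2$. By H\"older's inequality,
\begin{align*}
\sum_c|S_c|&\le N^{1-1/\ell}(CW)^{1/(2\ell)}C^{1-1/\ell}\Big(\sum_cJ_c\Big)^{1/(2\ell)}\Big(\sum_cJ'_c\Big)^{1/(2\ell)}\\
&\ll LCN^2\Big(\frac WN+\frac WC\Big)^{1/(2\ell)}\ll LCN^2x^{-\eta/(4\ell)}.
\end{align*}
Finally, $\eta/(4\ell)=\eta^2/8$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tri}]
Let $\mathcal T$ denote the sum to be estimated. Fix $b$ and $c$. For $a\equiv a'\pmod b$, both coprime to $cW$, define
\[
\cK(a,a')=e\Big(\frac{hf_c\,s\,\overline{aa'}}{cW}\Big),\qquad s=\frac{a'-a}b .
\]
For each class $r$ modulo $b$, put
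\[
\Sigma(b,c,r)=\sum_{\substack{a,a'\sim A,\ (aa',cW)=1\\a\equiv a'\equiv r\,(b)}}\zeta_a\overline{\zeta_{a'}}\,\cK(a,a').
\]

Suppose that $(r,b)=1$. Then $\overline a-\overline{a'}\equiv bs\,\overline{aa'}\pmod{bcW}$. Consequently, for every $f\equiv f_c\pmod{cW}$,
\begin{equation}\label{eq:square}
\Sigma(b,c,r)=\Bigg|\sum_{\substack{a\sim A,\ (a,cW)=1\\a\equiv r\,(b)}}\zeta_a\,e\Big(\frac{hf\overline a}{bcW}\Big)\Bigg|^2 .
\end{equation}
In fact $\Sigma(b,c,r)\ge0$ for every $r$. To see this, take any $a_0$ in the range of summation. The identity
\[
\frac{a_0-a}b\,a'-\frac{a_0-a'}b\,a=\frac{a'-a}b\,a_0
\]
shows that $\cK(a,a')=\cK(a,a_0)\overline{\cK(a',a_0)}$, so $\Sigma(b,c,r)$ is again the square of an absolute value.

Split the inner sum of $\mathcal T$ into classes modulo $b$. By \eqref{eq:square}, Cauchy's inequality and positivity,
\[
\mathcal T^2\le CU^2\sum_{\substack{c\sim C\\c\in\cR}}\sum_{b\sim U}\sum_{r\,(b)}\Sigma(b,c,r).
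\]
The terms with $a=a'$ contribute at most $CU^2\cdot CUA\le2(AUC)^2x^{-\eta}$.

In the other terms we replace the variable $b$ by $s$, which satisfies $1\le|s|\le A/U$. Their contribution to the triple sum is
\begin{equation}\label{eq:off}
\sum_{1\le|s|\le A/U}\ \sum_{\substack{c\sim C\\c\in\cR}}\ \sum_{\substack{a,a'\sim A,\ (aa',cW)=1\\a\equiv a'\,(s),\ (a'-a)/s\sim U}}\zeta_a\overline{\zeta_{a'}}\,e\Big(\frac{hsf_c\overline{aa'}}{cW}\Big).
\end{equation}
We separate $a$ from $a'$ in the condition $(a'-a)/s\sim U$ by the formula
\[
\mathbf 1\Big(\frac{a'-a}s\sim U\Big)=\int_0^1e\Big(\frac{\theta a'}s\Big)e\Big(-\frac{\theta a}s\Big)\sum_{b\sim U}e(-\theta b)\,d\theta ,
\]
valid for $a\equiv a'\pmod s$. The sum over $b$ has $L^1$ norm $O(\log x)$ as a function of $\theta$.

Now fix $s$, $\theta$ and the common class of $a$ and $a'$ modulo $|s|$. This class contains at most $N=A/|s|$ integers $a\sim A$, and $N\ge U\ge x^\eta$. Lemma \ref{lem:bilinear} applies with $hs$ in place of $h$. Hence \eqref{eq:off} is
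\[
\ll L\sum_{1\le|s|\le A/U}|s|\cdot C\Big(\frac A{|s|}\Big)^2x^{-\eta^2/8}\ll LCA^2x^{-\eta^2/8}.
\]
We conclude that $\mathcal T^2\ll L(AUC)^2x^{-\eta^2/8}$. This proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
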